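\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\title{Uniqueness of the limit cycle for the renormalization group equations of the forced Van der Pol generalized oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The forced Van der Pol generalized oscillator is studied at every forcing frequency, resonances included. We prove that each of its resonant renormalization group equations has at most one periodic orbit, for all parameter values, and that this orbit is hyperbolic and attracting. At the primary and superharmonic resonances the equation is the one studied by Cartwright, Gillies, Holmes and Rand, and we establish its global bifurcation diagram. It follows that, away from bifurcations and for weak damping, the oscillator settles on a periodic solution or on a single invariant torus.
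\end{abstract}

\section{Introduction}

Singular perturbation methods replace a weakly nonlinear oscillator by an autonomous equation for its amplitude. The renormalization group (RG) method of Chen, Goldenfeld and Oono (1996) does this systematically, and Chiba (2008) showed that normally hyperbolic invariant manifolds of the RG equation persist in the original system. To describe all long-time motions in this way, one must know all the limit cycles of the RG equation.

Hinvi, Monwanou and Chabi Orou (2013) applied the method to
\begin{equation}\label{osc}
\ddot x+x-\varepsilon(1-ax^2-b\dot x^2)\dot x=E\sin\Omega t
\end{equation}
with $E=O(\varepsilon)$ and $\Omega\ne1$. The force then drops out of the RG equation, and the stable amplitude is explicit. Hinvi, Miwadinou, Monwanou and Chabi Orou (2014) derived the resonant amplitude equations, studied their equilibria, and observed numerically that there is no chaos for small $\varepsilon$. For the unforced oscillator, global results are due to Chen, Tang and Xiao (2021) and Chen, Xiao and Zhang (2026).

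At the primary resonance the RG equation is the classical variational equation of the forced Van der Pol oscillator. Cartwright (1948) and Gillies (1954) proposed its phase portraits, and Holmes and Rand (1978) proved that the saddle connections they had postulated exist; see also Guckenheimer and Holmes (1983, Section 2.1). To our knowledge, uniqueness of the limit cycle has been proved only in perturbative regimes, such as weak forcing or near the Hopf and Bogdanov--Takens bifurcations. For the subharmonic equation, Horozov (1979) and Chow, Li and Wang (1989) proved uniqueness when the linear coefficients are small. Uniqueness is not automatic: with an added Duffing term, Batista, Mishra and Ganesan (2026) find two coexisting cycles numerically.

In this work we prove uniqueness and hyperbolicity for both equations with no restriction on the parameters (Theorems 1 and 2). For the first equation we also prove that the saddle connections form a single arc, which joins the Bogdanov--Takens point to a single point of the fold curve (Theorem 3). Theorem 4 gives the consequences for (\ref{osc}). We use classical tools: the transformation of Cherkas (1976), a sign criterion for Abel equations (Gasull and Llibre, 1990; \'Alvarez, Gasull and Prohens, 2008), the Li\'enard criterion of Zhang (1986), and rotated vector fields (Duff, 1953). The main new step is to take projective coordinates centred at an equilibrium \emph{outside} the cycle.

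The second section recalls the method. The third applies it to (\ref{osc}) and counts the cycles. The fourth analyses the dependence on the parameters and returns to the oscillator, and the last one concludes.

\section{Renormalization group method}

We need only the first order, where the method coincides with averaging. After the linear rotation has been removed, consider
\begin{equation}\label{std}
\dot y=\varepsilon\mathcal F(t,y)+O(\varepsilon^2).
\end{equation}
We assume that $\mathcal F$ is a polynomial in $y$ whose coefficients are finite sums of terms $e^{i\lambda t}$, $\lambda\in\mathbb R$. The remainder is uniform in $t$, in the $C^1$ norm on compact sets of $y$. Define
\[
R_1(y)=\lim_{t\to\infty}\frac1t\int_0^t\mathcal F(s,y)\,ds,\qquad
h_t(y)=\int_0^t[\mathcal F(s,y)-R_1(y)]\,ds .
\]
The function $h_t$ is bounded in $t$, and $y=\eta+\varepsilon h_t(\eta)$ gives $\dot\eta=\varepsilon R_1(\eta)+O(\varepsilon^2)$. Gronwall's inequality then yields the usual estimate.

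\begin{proposition}
On compact sets and for times $O(1/\varepsilon)$, the solution maps of (\ref{std}) and of the RG equation $\dot y=\varepsilon R_1(y)$ differ by $O(\varepsilon)$ in the $C^1$ norm.
\end{proposition}

We also use two standard facts about a vector field on a closed disc that points inward on the boundary. A \emph{cycle} means a nonconstant periodic orbit.
\begin{enumerate}
\item[(A)] If all equilibria and cycles are hyperbolic and there is no saddle connection, the field is structurally stable (Andronov and Pontryagin, 1937). Its chain recurrent set then consists of its equilibria and cycles.
\item[(B)] Under $C^1$-small perturbations of the time-one map, hyperbolic fixed points and normally hyperbolic attracting circles persist, and remain the maximal invariant sets of fixed neighbourhoods (Hirsch, Pugh and Shub, 1977). The chain recurrent set is upper semicontinuous (Conley, 1978).
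\end{enumerate}

\section{Application to the forced Van der Pol generalized oscillator}

Let $a,b\ge0$ and $\kappa=a+3b>0$. Fix $\Omega_0>0$ and a detuning $\sigma\in\mathbb R$, and put $\nu=1-\varepsilon\sigma/2$ and $\Omega=\Omega_0\nu$.
\begin{itemize}
\item If $\Omega_0=1$, let $E=\varepsilon c$ and $x_p=0$.
\item If $\Omega_0\neq1$, let $E$ be any fixed number, and put $c=0$, $x_p=E\sin\Omega t/(1-\Omega^2)$ and $\Lambda=E/(1-\Omega_0^2)$.
\end{itemize}
The change of variables
\begin{equation}\label{xz}
x=x_p+2\kappa^{-1/2}\,\mathrm{Re}(ze^{i\nu t}),\qquad
\dot x=\dot x_p-2\kappa^{-1/2}\,\mathrm{Im}(ze^{i\nu t})
\end{equation}
turns (\ref{osc}) into
\[
\dot z=\frac\varepsilon2\Big[i\sigma z-i\sqrt\kappa\,e^{-i\nu t}\big((1-ax^2-b\dot x^2)\dot x+c\sin\Omega t\big)\Big],
\]
which has the form (\ref{std}) in the time $\nu t$. We take the mean and use the slow time $T=\varepsilon t/2$, to which dots refer from now on. The RG equation is
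\begin{align}
\dot z&=(\mu+i\sigma-|z|^2)z+F &&(\Omega_0\ne3),\label{R1}\\
\dot z&=(\mu+i\sigma-|z|^2)z+F\bar z^2 &&(\Omega_0=3).\label{R3}
\end{align}
For $\Omega_0=1$ we have $\mu=1$ and $F=-c\sqrt\kappa/2$. Otherwise
\[
\mu=1-\tfrac12(a+3b\Omega_0^2)\Lambda^2,\qquad
F=\begin{cases}
i\sqrt\kappa\,(b-9a)\Lambda^3/216,&\Omega_0=1/3,\\
i(a-9b)\Lambda/(2\sqrt\kappa),&\Omega_0=3,\\
0,&\text{otherwise.}
\end{cases}
\]
Up to normalization these are the amplitude equations of Hinvi et al.\ (2014). They include the Rayleigh oscillator ($a=0$, $b=1/3$) and the Van der Pol oscillator ($a=1$, $b=0$).

If $F=0$ and $\mu>0$, the circle $|z|^2=\mu$ attracts every nonzero orbit. The result of Hinvi et al.\ (2013) is the case $F=0$, $\mu=1$. We now take $F\ne0$. For $\sigma=0$ both equations are gradient systems, and complex conjugation reverses the sign of $\sigma$. In the proofs we therefore assume $\sigma>0$.

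\paragraph{Equilibria.}
The equilibria of (\ref{R1}) are $z_j=-F/(g_j+i\sigma)$, where $g_j$ runs over the real roots of
\begin{equation}\label{cubic}
(g-\mu)(g^2+\sigma^2)+|F|^2=0 .
\end{equation}
We have $\rho_j:=|z_j|^2=\mu-g_j>0$. The cubic factors as $(g-g_j)q_j(g)$, where
\[
q_j(g)=g^2-\rho_jg+\sigma^2-\rho_jg_j .
\]
The eigenvalues at $z_j$ are $\mu-2\rho_j\pm(\rho_j^2-\sigma^2)^{1/2}$, and their product is $q_j(g_j)$. Let $g_0$ be the largest real root, so that $z_0$ is the equilibrium of least modulus.

If there are three real roots $g_0\ge g_1\ge g_2$, then
\begin{equation}\label{vieta}
\mu=g_0+g_1+g_2,\qquad \sigma^2=g_0g_1+g_0g_2+g_1g_2,\qquad g_1\ge\rho_0/2>0 .
\end{equation}
Since $q_1(g_1)\le0$, the eigenvalues at $z_1$ are real, so $\rho_2\ge\rho_1\ge\sigma$. If the roots are distinct, $z_1$ is a saddle and $z_2$ is a stable node.

Rotate the plane so that $z_j>0$, and write $z=z_j+se^{i\phi}$. With $C=z_j\cos\phi$, $B=z_j\sin\phi$ and $A=\sigma+2BC$, Equation (\ref{R1}) becomes
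\begin{equation}\label{polar}
\dot s=s\,[g_j-(s+C)(s+2C)],\qquad \omega:=\dot\phi=A+Bs .
\end{equation}
In (\ref{R3}) a rotation makes $F>0$, and $z=se^{i\phi}$ gives
\begin{equation}\label{polar3}
\dot s=s(\mu-s^2+Fs\cos3\phi),\qquad \omega:=\dot\phi=\sigma-Fs\sin3\phi .
\end{equation}
In both systems $\omega$ is affine in $s$, and $\omega\equiv\sigma$ on the rays where the coefficient of $s$ vanishes. We call these rays \emph{special}.

\paragraph{Position of the cycles.}
A \emph{loop} is a homoclinic orbit together with its vertex, the vertex being a saddle or a saddle-node. By Poincar\'e--Bendixson theory, every cycle or loop surrounds an equilibrium.

\begin{lemma}
Let $\Gamma$ be a cycle or loop of (\ref{polar}) or (\ref{polar3}) that avoids the pole $s=0$. If $\Gamma$ does not surround the pole, it meets no special ray. If it surrounds the pole, then $\omega>0$ on $\Gamma$, except at the vertex. In that case $\Gamma$ is star-shaped and $\omega>0$ inside it, so it surrounds no other equilibrium.
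\end{lemma}

\begin{proof}
Almost every ray, and every special ray, avoids the vertex and is transverse to $\Gamma$. Along such a ray the successive crossings of the oriented Jordan curve $\Gamma$ have opposite signs of $\omega$. Hence there are at most two crossings, and at most one on a special ray.

If the pole is outside $\Gamma$, the number of crossings is even, which proves the first claim. If it is inside, there is exactly one crossing, and its sign is the winding number. A special ray shows that this sign is positive, so $\omega\ge0$ on $\Gamma$.

At a zero of $\omega$ on $\Gamma$ we then have $0=\dot\omega=(\partial_s\omega)\dot s$. The ray is not special, so $\dot s=0$ and the point is an equilibrium. Thus $\Gamma$ is a graph over $\phi$.

For (\ref{polar3}) we have $\omega>0$ at $s=0$. For (\ref{polar}), the ray $\phi=-\pi/4$ has $B<0$ and $A=\sigma-\rho_j$, so
\begin{equation}\label{focus}
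\rho_j<\sigma ,
\end{equation}
and hence $A>0$ on every ray. Since $\omega$ is affine in $s$, it is positive inside $\Gamma$.
\end{proof}

By (\ref{focus}), every cycle or loop of (\ref{R1}) surrounds $z_0$ alone, and $z_0$ is a focus. We will also use the fact that an annulus without equilibria cannot be bounded by two attracting cycles unless it contains a cycle that is not attracting.

The next lemma is the criterion of Zhang (1986). We include a proof, based on her comparison argument, because we need it on an interval and with hyperbolicity.

\begin{lemma}
Let $f,G$ be analytic on an open interval $I\ni\tau_0$. Assume that $(\tau-\tau_0)G>0$ for $\tau\ne\tau_0$, that $G'(\tau_0)>0>f(\tau_0)$, and that $H=f/G$ is strictly increasing on each side of $\tau_0$. Then the system
\begin{equation}\label{lien}
\dot\tau=Z,\qquad \dot Z=-f(\tau)Z-G(\tau)
\end{equation}
has at most one cycle in $I\times\mathbb R$, and this cycle is hyperbolic and attracting.
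\end{lemma}

\begin{proof}
The equilibrium is a source. If cycles exist, there is thus an innermost one $\Gamma$. It attracts from inside, so $\oint_\Gamma f\ge0$. Let $[\alpha,\beta]$ be its range of $\tau$, and put
\[
\lambda=H(\alpha),\qquad f_1=f-\lambda G,\qquad \eta=Z+\int_{\tau_0}^\tau f .
\]
Since $\dot\eta=-G$, we have $\oint f_1=\oint f$ on every cycle. The function $f_1$ is positive for $\tau<\alpha$ and negative on $(\alpha,\tau_0]$. As $\oint_\Gamma f_1\ge0$, it changes sign at a unique $\xi\in(\tau_0,\beta)$.

Let $\Gamma$ pass through $(\xi,Z_0)$ with $Z_0>0$. For an orbit making one turn from $(\xi,Z)$ to $(\xi,\Pi(Z))$, let $J(Z)$ be the time integral of $f_1$. For $Z>Z_0$ we compare this orbit with $\Gamma$ in three regions.
\begin{itemize}
\item In $\tau\ge\xi$ the contribution is $\int(H-\lambda)|d\eta|$. The outer arc covers a larger range of $\eta$, and has larger $\tau$ at equal $\eta$.
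\item In $\alpha\le\tau\le\xi$ each of the two arcs contributes $\int_\alpha^\xi f_1\,d\tau/|Z|$. Here $f_1\le0$, and $|Z|$ is larger on the outer arcs.
\item In $\tau<\alpha$ only the outer orbit contributes, and $f_1>0$.
\end{itemize}
Hence $J(Z)>J(Z_0)\ge0$. The second region also gives $J'(Z_0)>0$, because transition maps between transversals have nonzero derivative.

Put $\Psi(Z)=\int_0^Z\zeta e^{-\lambda\zeta}d\zeta$. Liouville's formula gives $\Pi'=(Z/\Pi)e^{-J+\lambda(\Pi-Z)}$, that is,
\[
(\Psi\circ\Pi-\Psi)'=\Psi'\,(e^{-J}-1).
\]
If $J(Z_0)=0$, this yields $\Pi(Z)<Z$ for $Z$ slightly below $Z_0$, which contradicts attraction from inside. So $\oint f>0$ on every cycle. All cycles are therefore hyperbolic and attracting, and there is at most one.
\end{proof}

\paragraph{Primary and superharmonic resonances.}

\begin{theorem}
For all $\mu,\sigma\in\mathbb R$ and $F\ne0$, Equation (\ref{R1}) has at most one cycle. If it exists, it is hyperbolic and attracting, it surrounds only $z_0$, and $\rho_0<\min(|\sigma|,\mu/2)$.
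\end{theorem}

\begin{proof}
By Lemma 1 we may assume $\rho_0<\sigma$. Then $g_0$ is a simple root of (\ref{cubic}).

\emph{Case 1: $q_0\ge0$ on $\mathbb R$.} We use (\ref{polar}) with $j=0$. Put $p=1/s$ and $v=\omega/s=Ap+B$, which is positive on every cycle. Then
\[
v\,\frac{dp}{d\phi}=1+3Cp+(2C^2-g_0)p^2 .
\]
Substituting $p=(v-B)/A$ and using $A_\phi=2(C^2-B^2)$, we find
\begin{equation}\label{abel}
A\frac{dv}{d\phi}=\Big(\frac32A_\phi-D\Big)v+4\sigma C+2\mu B+\frac Qv ,
\end{equation}
where $D=\mu-2\rho_0$ and
\[
Q=\sigma^2+\sigma BC-g_0B^2=\sin^2\!\phi\;q_0(-\sigma\cot\phi)\ge0,\qquad Q\not\equiv0 .
\]
Multiply (\ref{abel}) by $A^{-5/2}$ and integrate over a cycle. The term $A^{-5/2}(4\sigma C+2\mu B)$ changes sign under $\phi\mapsto\phi+\pi$, so
\[
D\int_0^{2\pi}A^{-5/2}v\,d\phi=\int_0^{2\pi}A^{-5/2}\frac Qv\,d\phi>0 .
\]
Hence $D>0$. By (\ref{abel}), the logarithm of the multiplier of the cycle is
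\[
-\int_0^{2\pi}\frac{D+Q/v^2}{A}\,d\phi<0 .
\]
Every cycle is hyperbolic and attracting, so there is at most one.

\emph{Case 2: there are three roots $g_0>g_1>g_2$.} Now $Q$ changes sign, and we move the pole to the node $z_2$. Put
\begin{gather*}
z=z_2\Big(1+\frac{y(i\sigma-\tau)}{\rho_2}\Big),\qquad N=\tau^2+\sigma^2,\qquad m=\frac\mu2,\\
q=q_2(\tau)=(\tau-g_0)(\tau-g_1),\qquad P=2\rho_2\tau-N=\rho_2(\tau-g_2)-q .
\end{gather*}
The real coordinates $(\tau,y)$, $y\ne0$, cover the complement of the two special rays from $z_2$. Since $|z|^2-\rho_2=-2\tau y+Ny^2/\rho_2$, Equation (\ref{R1}) becomes
\begin{equation}\label{chart}
\dot\tau=Ny-P,\qquad \dot y=y\,(g_2-\tau+2\tau y-Ny^2/\rho_2).
\end{equation}
We have $P(g_2)\le0\le P(g_1)$ and $P(g_0)>0$. Hence $P=(\tau-\tau_-)(\tau_+-\tau)$ with
\[
g_2\le\tau_-\le g_1<g_0<\tau_+ .
\]

The focus $z_0$ is at $\tau=g_0$, $y=P(g_0)/N(g_0)>0$. By Lemma 1 every cycle lies in $y>0$. There the lines $\tau=\tau_\pm$ are crossed in one direction only, so the cycle lies between them. In this strip put
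\[
u=1-\frac P{Ny},
\]
and let a prime denote $(Ny)^{-1}d/dT$. Then $\tau'=u$ and
\[
\frac{y'}y=\frac{(g_2-\tau)(1-u)}P+\frac{2\tau}N-\frac{P}{\rho_2N(1-u)} .
\]
Differentiating $\log(1-u)$ gives
\begin{equation}\label{u}
u'=\ell u^2+\frac{4(\tau-m)}P\,u-\frac q{\rho_2P},\qquad
\ell=\frac{\rho_2+\mu-3\tau}P-\frac{2\tau}N .
\end{equation}
At the minimum of $\tau$ on a cycle we have $u=0$ and $u'>0$, so $q<0$. All cycles therefore lie over $I=(g_1,\tau_+)$. This reduction is also valid when $g_1=g_2$.

Let $W=\exp\int\ell\,d\tau$ and $Z=u/W$. After a positive change of time we obtain (\ref{lien}), with $\tau_0=g_0$ and
\[
f=-\frac{4(\tau-m)}{PW},\qquad G=\frac q{\rho_2PW^2},\qquad
H=-4\rho_2\,\frac{\tau-m}{\tau-g_0}\,K,\qquad K:=\frac W{\tau-g_1}.
\]
On $I$ we have $\tau>0$ and
\[
\rho_2+\mu-3\tau=(\tau_+-\tau)-(\tau-\tau_-)-(\tau-g_2)<\tau_+-\tau .
\]
Hence $\ell<1/(\tau-\tau_-)\le1/(\tau-g_1)$, so $K$ is positive and strictly decreasing. We distinguish three positions of $m$.

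(a) If $m\le g_1$, then $f<0$ on $I$, and Bendixson's criterion excludes cycles.

(b) If $m\ge g_0$, take $\lambda=-4\rho_2K(g_0)$. For $\tau\ne g_0$,
\[
f-\lambda G=4\rho_2\,[K(g_0)-K]\,G+\frac{4(m-g_0)}{PW}>0 .
\]
The field multiplied by $e^{-\lambda\eta}$, with $\eta$ as in Lemma 2, has divergence $-(f-\lambda G)e^{-\lambda\eta}$. Dulac's criterion excludes cycles.

(c) Let $g_1<m<g_0$, so that $\rho_0<\mu/2$. By Lemma 2 it suffices to show that $H$ increases strictly on each side of $g_0$. On $(g_1,m]$ and on $(g_0,\tau_+)$ this is clear, because $(\tau-m)/(\tau-g_0)$ is nonnegative and decreasing there. For $\tau\in(m,g_0)$ put
\[
d=g_0-m,\qquad n=m-g_1,\qquad \theta=\frac n{n+d}\in(0,1),\qquad \delta=g_0-\tau\in(0,d).
\]
By (\ref{vieta}) we have $g_2=n-d$, $\rho_0=m-d$ and
\[
\sigma^2-\rho_0^2=g_1(n+d)+2d(n-d).
\]
The inequalities $0<\rho_0<\sigma$ thus give
\begin{equation}\label{ineq}
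m>d,\qquad g_1>2d(1-2\theta).
\end{equation}
On $(m,g_0)$ we have $H>0$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{logH}
\frac{d\log H}{d\tau}=\frac1\delta+\frac n{(d-\delta)(n+d-\delta)}+\ell
\ \ge\ \frac1\delta+\frac\theta{d-\delta}+\ell\ \ge\ \frac{(1+\sqrt\theta)^2}d+\ell .
\end{equation}

We bound the two terms of $-\ell$. By (\ref{ineq}),
\[
3\tau-\rho_2-\mu=2d-g_1-3\delta<2\theta(2d-\delta).
\]
Also $q<0$, $\rho_2>g_0>2d$ and $\tau-g_2=g_1+2d-\delta$, so $P>2d(2d-\delta)$. Hence
\[
\frac{3\tau-\rho_2-\mu}P<\frac\theta d .
\]
Next,
\[
\frac{2\tau}N<\frac2m\le\frac{1+2\sqrt\theta}d .
\]
For $\theta\ge1/4$ the last inequality follows from $m>d$. For $\theta<1/4$ it follows from $m>2d(1-2\theta)$ and $(1-2\theta)(1+2\sqrt\theta)\ge(1-2\theta)(1+4\theta)\ge1$.

Adding the two bounds gives $-\ell<(1+\sqrt\theta)^2/d$. So (\ref{logH}) is positive, and Lemma 2 applies.
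\end{proof}

\paragraph{Subharmonic resonance.}

\begin{theorem}
For all $\mu,\sigma\in\mathbb R$ and $F\ne0$, Equation (\ref{R3}) has at most one cycle. If it exists, it is hyperbolic and attracting, and the origin is the only equilibrium it surrounds.
\end{theorem}

\begin{proof}
Suppose a cycle does not surround the origin. By Lemma 1, $\sin3\phi$ has a fixed sign on it. The periodic function $\omega\dot s/s$ vanishes somewhere. By (\ref{polar3}), its derivative at each zero is
\[
-Fs\sin3\phi\,\big[3\omega^2+(\dot s/s)^2\big].
\]
This has the same strict sign at every zero, which is impossible.

Every cycle thus surrounds the origin and no other equilibrium, and $\omega>0$ on it. Put $g=\mu-s^2$ and $V=s^2\omega-\sigma g/2$. Equation (\ref{polar3}) gives
\[
\dot V=3gs^2\omega=3gV+\tfrac32\sigma g^2 .
\]
At a minimum of $V$ on the cycle the first expression forces $g=0$, so $V=s^2\omega>0$ there. Hence $V>0$ on the whole cycle, and
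\[
0=\oint\frac{\dot V}V\,dT\ge3\oint g\,dT .
\]
The divergence of (\ref{R3}) is $2g-2s^2$, so its integral over the cycle is negative. Every cycle is hyperbolic and attracting, and there is at most one.
\end{proof}

\section{Analysis of the results}

We first determine when the cycle of (\ref{R1}) exists. The convenient parameters are
\[
M=\mu/\rho_0,\qquad S=|\sigma|/\rho_0 .
\]
Dividing $z$ by $z_0$ and rescaling time gives
\begin{equation}\label{norm}
\dot z=(M+iS)(z-1)+1-|z|^2z .
\end{equation}
For $S>1$ the point $z=1$ is a focus, with eigenvalues $M-2\pm i\sqrt{S^2-1}$. The other equilibria correspond to the roots of $g^2-g+S^2-M+1$. They appear on the fold curve $M=S^2+3/4$. The Bogdanov--Takens point is $(S,M)=(1,2)$.

\begin{theorem}
There are a continuous function $M_*$ on $[1,\infty)$, with $M_*(1)=2$ and $M_*(S)>2$ for $S>1$, and a number $S_*\in(\sqrt5/2,\sqrt7/2]$, such that:
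\begin{enumerate}
\item[(i)] Equation (\ref{R1}) has a cycle if and only if $S>1$ and $2<M<M_*(S)$;
\item[(ii)] $M_*(S)>S^2+3/4$ for $S<S_*$, and $M_*(S)=S^2+3/4$ for $S\ge S_*$;
\item[(iii)] there is a saddle connection if and only if $1<S<S_*$ and $M=M_*(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{focus}) there is no cycle or loop for $S\le1$.

\emph{Step 1: the interval of existence.} Fix $S>1$. Hopf's theorem gives cycles for some values of $M$ near $2$, and Theorem 1 shows that every cycle has $M>2$. Let $M_*(S)$ be the supremum of the values of $M$ with a cycle.

This supremum is finite. On the ray $\phi=-\pi/2$ a cycle has $\omega=S-s>0$, so $\min s<S$. At that minimum, (\ref{polar}) gives $M-1<(S+1)(S+2)$.

Suppose there is a cycle or loop at $M=M_1$, and let $\mathcal D_1$ be the closed star-shaped region it bounds. Changing $M$ adds the radial field $(M-M_1)(z-1)$. By the product formula for the flow of a sum, $\mathcal D_1$ is forward invariant for $M<M_1$ and backward invariant for $M>M_1$. For $M\ne M_1$ its only equilibrium is $z=1$, because $\omega$ does not depend on $M$ and the vertex is no longer an equilibrium. The Poincar\'e--Bendixson theorem now gives a cycle for every $M\in(2,M_1)$. Hyperbolic cycles persist, so there is none at $M_*$. This proves (i), and shows that a loop requires $M_1\le M_*$.

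Suppose there is a loop at some $M_1<M_*$. Choose $M_2>M_1$ with a cycle, bounding $\mathcal D_2$. At $M_1$ the region $\mathcal D_2$ is forward invariant and does not contain the vertex. So it misses the loop and lies inside $\mathcal D_1$. At $M_2$ the annulus between the two curves is backward invariant and has no equilibrium. It must contain a cycle that is not attracting, contrary to Theorem 1. Loops therefore occur only at $M=M_*$.

\emph{Step 2: the boundary.} At $M=M_*$ the system has no cycle and is not structurally stable. By (A), either $M_*=S^2+3/4$, or $M_*>S^2+3/4$ and there is a saddle loop. Thus (iii) will follow from (ii).

The function $M_*$ is lower semicontinuous, because cycles persist. For $M>M_*(S)$ there is no cycle or loop and all equilibria are hyperbolic. The same holds for $S=1$ and $M>2$, where $z_0$ is an unstable node. By (A) there is no cycle at nearby parameters, so $M_*$ is also upper semicontinuous on $[1,\infty)$.

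\emph{Step 3: a criterion on the fold.} By continuity, $M_*>S^2+3/4$ for $S^2\le5/4$ and slightly beyond. For $S^2>5/4$ this inequality holds exactly when there is a cycle on the fold. Rescale the fold so that $g_0=1$ and $g_1=g_2=\gamma$. Then
\[
S^2=\frac{2+\gamma}{4\gamma},\qquad 0<\gamma<\frac12,
\]
and $z_0$ is a source. In (\ref{chart}) put $X=\tau-\gamma$ and $\rho=\rho_2=1+\gamma$, so that
\[
P=X(2-X),\qquad N=X^2+2\gamma X+2\gamma\rho .
\]
For $u>0$, Equation (\ref{u}) reads
\begin{equation}\label{fold}
\frac{du}{dX}=\mathcal H_\gamma(X,u):=\Big(\frac{2-3X}P-\frac{2\tau}N\Big)u+\frac{4X-2}P+\frac1u\Big(\frac1\rho-\frac1{2-X}\Big).
\end{equation}

The eigenvalues at $z_2$ are $0$ in the direction $X=0$ and $-2$ in the direction $X=2$. On the centre manifold, (\ref{chart}) gives
\[
X=\gamma\rho y+O(y^2),\qquad \dot y=\gamma(1-\gamma)y^2+O(y^3).
\]
So $z_2$ is a saddle-node. Orbits converging to it are tangent to $X=2$ or arrive from $y<0$. Its unique unstable separatrix starts as a graph
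\begin{equation}\label{slope}
u=u_\gamma(X)=\frac{1-\gamma}{2(1+\gamma)}X+O(X^2).
\end{equation}
Let $(0,X_\gamma)\subset(0,2)$ be the maximal interval on which $u_\gamma>0$. We claim that \emph{a cycle exists if and only if $X_\gamma<2$}.

Let $\mathcal U$ be the part of the sector $0<X<X_\gamma$, $y>0$ below the separatrix. If $X_\gamma<2$, then $u_\gamma(X_\gamma)=0$ and $\mathcal U$ is forward invariant. No orbit in its closure, other than $z_2$ itself, converges to $z_2$. So $\mathcal U$ contains a cycle.

Conversely, suppose that $X_\gamma=2$ and that there is a cycle. The cycle has points with $u=0$, so it lies in $\mathcal U$. By Step 1 there is no loop, so the separatrix converges to the cycle. But no orbit can enter $\mathcal U$, since the line $X=2$ is crossed outward. This proves the claim.

\emph{Step 4: a single transition.} From (\ref{fold}),
\[
\mathcal H_\gamma\Big(X,\frac X4\Big)-\frac14=\frac12\Big(1-\frac{\tau X}N\Big)+\frac1X\Big(\frac4\rho-3\Big).
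\]
For $\gamma<1/3$ this is positive, and the slope in (\ref{slope}) exceeds $1/4$. Hence $u_\gamma>X/4$ on $(0,2)$, and there is no cycle.

Now let $\gamma\ge1/3$. Expanding $N^2$ and using $\gamma/\rho\ge1/4$, we get, for $X>0$,
\begin{equation}\label{N}
\frac{2N^2}{\rho^2}>\frac52X^2+4\gamma X+8\gamma^2\ \ge\ P+2\tau^2+\frac32\Big(X-\frac23\Big)^2 .
\end{equation}
The function $X\mathcal H_\gamma(X,\frac12)=-\frac12+2X/\rho-X\tau/N$ has derivative
\[
\frac2\rho-\frac{\gamma X^2+4\gamma\rho X+2\gamma^2\rho}{N^2},
\]
which is positive by the first inequality in (\ref{N}). So $u_\gamma$ cannot rise above $1/2$ and then come back. In particular $u_\gamma\le1/2$ whenever $X_\gamma<2$. Moreover, for $0<u\le1/2$, (\ref{N}) gives
\[
\frac{\partial\mathcal H_\gamma}{\partial\gamma}=\frac{2u(P+2\tau^2)}{N^2}-\frac1{\rho^2u}<0 .
\]

Suppose that $X_{\gamma'}<2$ and $\gamma'<\gamma<1/2$. By (\ref{slope}), $u_\gamma<u_{\gamma'}$ near $X=0$, and the last inequality rules out a first contact. Hence $X_\gamma\le X_{\gamma'}<2$.

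The set of $\gamma$ with a cycle is open and nonempty, so it is an interval $(\gamma_*,1/2)$ with $1/3\le\gamma_*<1/2$. This proves (ii), with $S_*^2=(2+\gamma_*)/(4\gamma_*)$.
\end{proof}

The bifurcation set of (\ref{R1}) thus consists of the folds of (\ref{cubic}), the Hopf line $M=2$, $S>1$, and one arc of saddle loops. The arc ends on the fold at a detuning with
\[
\sqrt7/5\le|\sigma|/\mu<\sqrt5/4 .
\]
The cycle coexists with a stable equilibrium exactly when $\max(2,S^2+3/4)<M<M_*(S)$.

We now return to the oscillator. For $F=0$ and $\mu>0$ we count the circle $|z|^2=\mu$ as the cycle, even when $\sigma=0$, and the origin as the only equilibrium.

\begin{theorem}
Fix $a,b,\Omega_0,\sigma$ and $E$ (or $c$) as in Section 3. If $F=0$, assume $\mu\ne0$. If $F\neq0$, assume that the RG equation has only hyperbolic equilibria and no saddle connection. For every sufficiently large $R$ there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$:
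\begin{enumerate}
\item[(i)] each equilibrium gives a hyperbolic periodic solution of (\ref{osc}), of period $2\pi/\Omega$, or $6\pi/\Omega$ for the nonzero equilibria of (\ref{R3});
\item[(ii)] the cycle, if there is one, gives an attracting invariant torus in the variables $(x,\,dx/dt,\,\Omega t\bmod2\pi)$;
\item[(iii)] every solution with $|z(0)|\le R$ tends to one of these periodic solutions or to this torus.
\end{enumerate}
In particular, the period map has zero topological entropy on the limit set of these solutions.
\end{theorem}

\begin{proof}
For large $R$ the RG field points inward on every circle of radius at least $R$. By Theorems 1 and 2 and (A), or directly if $F=0$, its chain recurrent set consists of hyperbolic equilibria and at most one normally hyperbolic attracting circle.

Let $\mathcal P$ be the period map of (\ref{osc}) in the coordinate $ze^{i\nu t}$. As $\varepsilon\to0$ it tends to the rotation by $2\pi/\Omega_0$, which is a symmetry of the RG equation. The returns of a rotation to any neighbourhood of the identity have bounded gaps. We can therefore choose integers $k=k(\varepsilon)$ with
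\[
k\pi\varepsilon/\Omega\to1,\qquad e^{2\pi ik/\Omega_0}\to1 .
\]
By the Proposition, $\mathcal P^k$ tends in $C^1$ on $|z|\le R$ to the time-one map of the RG equation.

By (B), the chain recurrent set of $\mathcal P^k$ consists of the continued fixed points and a subset of the continued circle. It contains the limit set of every orbit. Since $\mathcal P$ commutes with $\mathcal P^k$ and is close to the rotation, it preserves the circle and permutes the fixed points as the rotation does. This gives (i)--(iii). The last claim holds because a circle homeomorphism has zero entropy.
\end{proof}

\section{Conclusion}

At every forcing frequency, the first-order RG equation of the forced Van der Pol generalized oscillator has at most one limit cycle, and this cycle is hyperbolic and attracting. At the primary and superharmonic resonances it is born on the Hopf line. It disappears either on a single arc of saddle loops or on the fold, with one transition point between the two. Away from bifurcations and for small $\varepsilon$, the motions of the oscillator tend to periodic solutions or to one torus, which proves in that range the absence of chaos observed by Hinvi et al.\ (2014).

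The threshold $\varepsilon_0$ is not explicit, and we do not claim that it is uniform near the bifurcation set or as $\Omega_0\to0$. We have not located the saddle connections of the subharmonic equation.

\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}\small
\item \'Alvarez, M. J., Gasull, A., Prohens, R. (2008). Limit cycles for cubic systems with a symmetry of order 4 and without infinite critical points. \emph{Proc. Amer. Math. Soc.} 136, 1035--1043.
\item Andronov, A., Pontryagin, L. (1937). Syst\`emes grossiers. \emph{Dokl. Akad. Nauk SSSR} 14, 247--250.
\item Batista, A. A., Mishra, M., Ganesan, A. (2026). Bifurcation-based phononic frequency combs in a forced van der Pol--Duffing oscillator. arXiv:2611.10722.
\item Cartwright, M. L. (1948). Forced oscillations in nearly sinusoidal systems. \emph{J. Inst. Elec. Eng.} 95, 88--96.
\item Chen, H., Tang, Y., Xiao, D. (2021). Global dynamics of hybrid van der Pol--Rayleigh oscillators. \emph{Physica D} 428, 133021.
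\item Chen, H., Xiao, D., Zhang, R. (2026). Some new criteria for the uniqueness of limit cycles in Rayleigh--Li\'enard systems. arXiv:2610.33114.
\item Chen, L.-Y., Goldenfeld, N., Oono, Y. (1996). Renormalization group and singular perturbations. \emph{Phys. Rev. E} 54, 376--394.
\item Cherkas, L. A. (1976). Number of limit cycles of an autonomous second-order system. \emph{Differential Equations} 12, 666--668.
\item Chiba, H. (2008). $C^1$ approximation of vector fields based on the renormalization group method. \emph{SIAM J. Appl. Dyn. Syst.} 7, 895--932.
\item Chow, S.-N., Li, C., Wang, D. (1989). A simple proof of the uniqueness of periodic orbits in the 1:3 resonance problem. \emph{Proc. Amer. Math. Soc.} 105, 1025--1032.
\item Conley, C. (1978). \emph{Isolated Invariant Sets and the Morse Index}. Amer. Math. Soc.
\item Duff, G. F. D. (1953). Limit-cycles and rotated vector fields. \emph{Ann. of Math.} 57, 15--31.
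\item Gasull, A., Llibre, J. (1990). Limit cycles for a class of Abel equations. \emph{SIAM J. Math. Anal.} 21, 1235--1244.
\item Gillies, A. W. (1954). On the transformations of singularities and limit cycles of the variational equations of van der Pol. \emph{Quart. J. Mech. Appl. Math.} 7, 152--167.
\item Guckenheimer, J., Holmes, P. (1983). \emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields}. Springer.
\item Hinvi, L. A., Monwanou, A. V., Chabi Orou, J. B. (2013). A study of the forced Van der Pol generalized oscillator with renormalization group method. arXiv:1305.2372.
\item Hinvi, L. A., Miwadinou, C. H., Monwanou, A. V., Chabi Orou, J. B. (2014). Nonlinear dynamics of system oscillations modeled by a forced Van der Pol generalized oscillator. arXiv:1402.4392.
\item Hirsch, M. W., Pugh, C. C., Shub, M. (1977). \emph{Invariant Manifolds}. Lecture Notes in Math. 583, Springer.
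\item Holmes, P. J., Rand, D. A. (1978). Bifurcations of the forced van der Pol oscillator. \emph{Quart. Appl. Math.} 35, 495--509.
\item Horozov, E. (1979). Versal deformations of equivariant vector fields for the cases of symmetry of order 2 and 3. \emph{Trudy Sem. Petrovsk.} 5, 163--192.
\item Zhang, Z.-F. (1986). Proof of the uniqueness theorem of limit cycles of generalized Li\'enard equations. \emph{Appl. Anal.} 23, 63--76.
\end{list}

\end{document}
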